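# Solitary waves on discrete tensegrity lattices below, at and beyond the locking speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the compression solitary waves of discrete chains whose hardening springs lock after storing a finite energy $E$. This class includes tensegrity-like springs and exact tensegrity prisms. No continuum approximation is made. We prove that there is a sharp locking speed $v_*$, with $v_{lim}<v_*<\sqrt2\,v_{lim}$, where $v_{lim}=\sqrt{2E}$ is the limit speed of the quasi-continuum theory. Below $v_*$ the pulses are smooth. At $v_*$ the pulse of a tensegrity chain reaches the lock with a crest of order $|z|^{4/3}$. Every speed above $v_*$ carries exactly one pulse, a peakon in which each spring undergoes one elastic impact. For tensegrity chains the impulse of this impact sets in like $\sqrt{v-v_*}$, and the pulses narrow strictly with increasing speed over the whole supersonic range.

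## 1. Introduction

Tensegrity units are attractive building blocks for mechanical metamaterials, because their nonlinear response comes from geometry and can be tuned by prestress [1]. A regular prism with rigid bases stiffens under compression until its bars touch and it locks [2, 3]. Chains of such prisms and lumped masses carry narrow compression pulses, which are of interest for wave focusing [3].

Amendola [4] introduced a *tensegrity-like* potential that mimics this response and replaced the chain by a Boussinesq equation. A Weierstrass analysis of that equation gives solitary waves up to a limit speed $v_{lim}$. The plotted profiles localize and become peakon-like as $v\to v_{lim}$, and higher speeds are regarded as inaccessible. Later studies have applied long-wave methods to other tensegrity units [5] and to softening prisms [6].

For discrete chains with everywhere smooth potentials, solitary waves were constructed in [7–9], and the near-sonic regime was described in [10]. For potentials that *diverge* at a barrier, fast waves converge to a tent-shaped profile and, under further assumptions, are locally unique and stable [11–14]. Long-range interactions are treated in [15]. Bilinear forces admit exact solutions [16] and a uniqueness theory [17].

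A tensegrity spring falls outside these settings, since its force diverges at the lock while its energy stays finite. The lock can therefore be reached. To our knowledge, the resulting transition has not been analyzed for the discrete chain.

This study describes that transition for the exact equations of motion, treating the lock as a unilateral constraint. We locate the locking speed between optimal universal bounds, determine the crest of the critical wave, and construct and classify the impact waves that travel faster. We also prove the progressive localization observed in [3, 4].

Several tools are borrowed. The convolution form of the wave equation appears in [18, 14], and invariant sets of unimodal functions are used in [9]. We also use the moving plane and sliding methods [19, 20] and total positivity [21]. The key step is to eliminate the unknown impact by fixing the height of the crest. This leaves an equation with a nonnegative kernel and a comparison principle.

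Section 2 states the constitutive assumptions and checks them for tensegrity chains. Section 3 derives the integral equation, the comparison principle and a first integral. Section 4 contains the main results, and Sect. 5 lists open questions.

## 2. Locking mass-spring chains

Consider equal masses $m$ joined by springs of rest length $h_0$ and current length $h\ge h_{lock}$. Set $u_{lock}=h_0-h_{lock}$ and $\xi=(h_0-h)/u_{lock}\le1$. Let $V(\xi)$ be the spring energy divided by $mu_{lock}^2$, and let $F=V'$. Speeds are measured in springs per unit time. We assume throughout:

- **(H1)** $F\in C^2([0,1))$, $V(0)=F(0)=0$, $c_s^2:=F'(0)\ge0$, and $F(\xi)/\xi$ is strictly increasing.
- **(H2)** $E:=V(1^-)<\infty$.

Thus $F'\ge F/\xi>0$ on $(0,1)$. We put $F(1)=F(1^-)\in(0,\infty]$ and $v_{lim}=\sqrt{2E}$. Some of the finer results also use:

- **(H3)** $\xi F'(\xi)/F(\xi)$ is strictly increasing.
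- **(H4)** $F(\xi)\sim\beta(1-\xi)^{-1/2}$ as $\xi\to1$, with $\beta>0$.

If $F$ is analytic at $0$, vanishes there and is positive on $(0,1)$, then $\xi F'/F$ starts from a value $\ge1$. In that case (H3) implies the monotonicity required in (H1).

**Tensegrity-like springs.** The potential of [4] is

$$V(\xi)=k_1\xi^2\big(k_2^2-\sqrt{1-\xi}\big),\qquad k_1>0.\tag{2.1}$$

Here $F=\sum_{n\ge1}a_n\xi^n$, with $a_1=2k_1(k_2^2-1)$ and $a_n>0$ for $n\ge2$.

Let $k_2\ge1$. Then $\xi F'/F$ is the mean of $n$ under the weights $a_n\xi^n$. Its derivative with respect to $\log\xi$ is the corresponding variance, which is positive. Hence (H1)–(H4) hold with $\beta=k_1/2$, and $v_{lim}=k_2\sqrt{2k_1}$ is the limit speed of [4].

If $k_2<1$, as in the fit reported in [4], the state $\xi=0$ has negative stiffness. The stable rest state is then the unique positive zero $\xi_0$ of $F$. All derivatives of $F$ are positive at $\xi_0$. So the same argument gives (H1)–(H4) once strain and energy are measured from that state.

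**Tensegrity prisms.** Consider the prism of [3, 4], with bar length $L$, base radius $a$, string stiffness $k$ and prestrain $p\ge0$. Let $\theta\in[0,\pi/6]$ be the twist from the self-standing configuration, and let $\alpha=\pi/6-\theta$. The height and the string length satisfy

$$h^2=L^2-2a^2(1+\cos\alpha),\qquad\lambda^2=L^2-2\sqrt3\,a^2\cos\theta .$$

The energy is $\frac32k(\lambda-\lambda_N)^2$, where $\lambda_N=\lambda_0/(1+p)$ and $\lambda_0=\lambda(0)$. The compressive force is therefore

$$P=3\sqrt3\,k\Big(1-\frac{\lambda_N}{\lambda}\Big)\frac{h\sin\theta}{\sin\alpha}.$$

*This law satisfies (H1)–(H4) whenever $L^2\ge5a^2$.* The physical model of [3, 4], with $L=0.18$ m and $a=0.07$ m, meets this condition.

The energy is bounded, and (H4) follows from $h-h_{lock}\sim a^2\alpha^2/(2h_{lock})$. It remains to check (H3). Let primes denote $\theta$-derivatives. Then

$$\frac{\xi}{\xi'}=4\omega\sin\frac\theta2,\qquad\omega=\frac{h\sin(\pi/6-\theta/2)}{(h_0+h)\sin\alpha}.$$

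Multiplying by $P'/P$ shows that the quantity in (H3) equals

$$\frac{2\omega\cos\theta}{\cos\frac\theta2}+4\omega\sin\frac\theta2\Big(\cot\alpha-\frac{a^2\sin\alpha}{h^2}\Big)+2\lambda_N\frac{\lambda-\lambda_0}{\lambda-\lambda_N}\Big[\omega\cos\frac\theta2\;\frac{\lambda+\lambda_0}{\lambda^2}\Big].$$

Since $h\ge a$, $\sin\alpha\le\frac12$ and $\cot\alpha\ge\sqrt3+4\theta$, we have

$$\frac{\omega'}{\omega}\ge\frac12\cot\alpha-\frac{a^2\sin\alpha}{h^2}>\frac13+2\theta .$$

The first term increases because $\tan\theta\le2\theta$. In the second term, the parenthesis is positive and its derivative is at least $4-\frac12$. In the third term, the fraction outside the bracket is nondecreasing. The bracket has logarithmic derivative at least $\frac13+2\theta-\frac12\tan\frac\theta2-\frac32\lambda'/\lambda$, which is positive because $\lambda'/\lambda\le\sqrt3\,\theta/(5-2\sqrt3)\le\frac43\theta$. This proves (H3).

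## 3. Integral form of the equations of motion

The strains obey $\ddot\xi_i=f_{i+1}-2f_i+f_{i-1}$, where $f_i$ is $F(\xi_i)$ plus the reaction of the lock. We seek waves $\xi_i(t)=\Phi(z)$, with $z=vt-i$ and $v>0$.

A **pulse** of speed $v$ is a continuous function $\Phi:\mathbb R\to[0,1]$, $\Phi\not\equiv0$, with $\Phi(\pm\infty)=0$ and $F(\Phi)\in L^1_{loc}$, such that

$$v^2\Phi''=\sigma(\cdot+1)-2\sigma+\sigma(\cdot-1),\qquad\sigma=F(\Phi)\,dz+\mu,\tag{3.1}$$

in the sense of distributions. The reaction $\mu$ is a finite nonnegative measure supported on $\{\Phi=1\}$. By (3.1), $\Phi'$ is locally of bounded variation. The only impact law we impose is that a spring does not rebound faster than it closes:

$$-\Phi'(z^+)\le\Phi'(z^-)\quad\text{whenever }\Phi(z)=1.\tag{3.2}$$

Neither symmetry nor a bound on the number of impacts is assumed.

Let $\Lambda(z)=(1-|z|)_+$. Since $\Lambda''=\delta_{-1}-2\delta_0+\delta_1$, Eq. (3.1) says that $v^2\Phi-\Lambda*\sigma$ is affine. This function vanishes at infinity, so (3.1) is equivalent to

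$$v^2\Phi=\Lambda*\sigma.\tag{3.3}$$

If $U=\Lambda*\tau$ with $\tau$ a nonnegative measure, then

$$U'(z^+)=\tau(z,z+1]-\tau(z-1,z],\qquad U'(z^-)=\tau[z,z+1)-\tau[z-1,z).\tag{3.4}$$

If also $U\le1$, unit intervals have mass at most $2$, and hence $|U'|\le2$.

For $A\in(0,1]$ and $v>0$ define

$$G(u)=G_{A,v}(u)=\frac{F(Au)}{Av^2}.$$

By (H1), for each $u\in(0,1)$ this is strictly increasing in $A$ and strictly decreasing in $v$. A **profile** with parameters $(A,v,j)$, $j\ge0$, is an even continuous function $U$, nonincreasing on $[0,\infty)$, such that

$$U=\Lambda*G(U)+j\Lambda,\qquad U(0)=1,\qquad U(\infty)=0.\tag{3.5}$$

We write $g=G(U)$ and $\tau=g\,dz+j\delta_0$.

**Lemma 1.**

(a) Every pulse and every profile has $v>c_s$.

(b) If $U$ has all the properties of a profile except that $U(\infty)>0$, then $U\equiv1$, $j=0$ and $G(1)=1$.

(c) A profile is positive, with $U'(0^\pm)=\mp j$ and $U'(x^+)<0$ for $x>0$.

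*Proof.* Let $Q=(1-|z|)_+^3/6$, so that $Q''=\Lambda-\delta_0$. If $U$ is bounded and continuous and $\Lambda*U\le U$, then $Q*U$ is bounded and concave. It is therefore constant, and $\Lambda*U=U$.

(a) If $v\le c_s$, then $F(\xi)>v^2\xi$ for $\xi>0$. Hence $\Lambda*\Phi\le\Phi$, strictly where $\Phi>0$, which contradicts the observation above. Profiles are treated in the same way.

(b) The limit $\ell=U(\infty)$ satisfies $G(\ell)=\ell$, so $G(u)>u$ for $u>\ell$. Thus $\Lambda*U\le U$, and equality forces $j=0$ and $U\equiv\ell=1$.

(c) By (3.5) the zero set of $U$ is open and closed, hence empty. The slopes at $0$ follow from (3.4). For $x>0$, the same formula gives

$$-U'(x^+)\ge\int_0^1[g(x-t)-g(x+t)]\,dt\ge0 .$$

If $U'(x^+)=0$, then $U$ is constant on $[x,x+1]$. Repeating the argument makes it constant on $[x,\infty)$, which is impossible. ∎

We now eliminate $j$. Evaluating (3.5) at $0$ and substituting back gives, for $x\ge0$,

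$$j=1-\int_{\mathbb R}\Lambda g,\qquad U(x)=\Lambda(x)+\mathcal Kg(x),\qquad\mathcal Kg(x):=\int_0^\infty K(x,y)g(y)\,dy,\tag{3.6}$$

where

$$K(x,y)=\Lambda(x-y)+\Lambda(x+y)-2\Lambda(x)\Lambda(y).$$

This symmetric kernel equals $2x(1-y)+(x+y-1)_+$ for $0\le x\le y\le1$. It equals $\Lambda(x-y)$ when $\max(x,y)\ge1$.

We also need $K_o(x,y)=\Lambda(x-y)-\Lambda(x+y)$. For $x,y\ge0$ we have $\Lambda(x+y)\le\Lambda(x)\Lambda(y)$, and therefore

$$0\le K\le K_o\le\min\{2x,\,2y,\,\Lambda(x-y)\}.\tag{3.7}$$

Both kernels are positive when $x,y>0$ and $|x-y|<1$. In particular, every profile satisfies $U\ge\Lambda$.

**Lemma 2 (sliding).** Let $G=G_{A,v}$ with $v>c_s$, and let $H$ be $K$ or $K_o$. Let $f:(0,\infty)\to[0,1)$ be continuous with $f(\infty)=0$, and let $\bar f_s(x)\in[0,1]$ be continuous in $s,x>0$. Suppose that, for every $s>0$, the function $w_s(x)=\bar f_s(x)-f(s+x)$ is not identically zero and satisfies

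$$w_s(x)\ge\int_0^\infty H(x,y)\big[G(\bar f_s(y))-G(f(s+y))\big]dy\qquad(x>0).$$

Then $w_s(x)>0$ for all $s,x>0$.

*Proof.* Let $S=\{s>0:w_s\ge0\}$, which is closed in $(0,\infty)$. For $s\in S$, positivity of $H$ near the diagonal makes the zero set of $w_s$ open and closed. Hence $w_s>0$.

Since $G'(0)<1$, there are $M$ and $\vartheta<1$ such that $G'\le\vartheta$ on $[0,\sup_{x\ge M}f]$. For each $\delta>0$ we also have $G'\le C_\delta$ on $[0,\sup_{x\ge\delta}f]$. Put $\Omega_s=\{y\in(0,M-s):w_s(y)<0\}$. By (3.7), the negative part of $w_s$ satisfies

$$\|w_s^-\|_\infty\le(\vartheta+C_\delta|\Omega_s|)\,\|w_s^-\|_\infty\qquad(s\ge\delta).$$

Thus $S$ contains all $s\ge M$. If $s_0\in S$, then $w_{s_0}>0$, so $|\Omega_s|\to0$ as $s\to s_0$. Hence $S$ is also open, and $S=(0,\infty)$. ∎

**Lemma 3 (symmetry).** Up to translation, the pulses are exactly the functions $AU$, where $U$ is a profile with $j(1-A)=0$. The reaction is $\mu=v^2j\,\delta_0$.

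*Proof.* By Lemma 1(c), every such $AU$ is a pulse and satisfies (3.2) with equality.

Conversely, let $\Phi$ be a pulse and let $A=\max\Phi$. Translate so that $0$ is the last point at which $\Phi=A$. Put $U=\Phi/A$ and $\tau=\sigma/(Av^2)$. For $s\ge0$ and $x>0$,

$$w_s(x):=U(s-x)-U(s+x)=\int_{(0,\infty)}K_o(x,y)\,d\rho_s(y),$$

where $\rho_s(I)=\tau(s-I)-\tau(s+I)$. Since $\mu$ does not charge $(0,\infty)$,

$$\rho_s\ge\big[G(U(s-y))-G(U(s+y))\big]dy.\tag{3.8}$$

For $s>0$ we have $w_s(s)=1-U(2s)>0$, so Lemma 2 gives $w_s>0$. Therefore $U$ decreases on $[0,\infty)$. Letting $s\to0$ gives $w_0\ge0$, and then $\rho_0\ge0$ by (3.8).

Formula (3.4) yields

$$U'(0^+)+U'(0^-)=-2\rho_0(0,1)-\rho_0\{1\}.$$

The left side is nonnegative by (3.2) if $A=1$, and it is zero if $A<1$. So $\rho_0$ vanishes on $(0,1)$, and by (3.8) so does $w_0$.

Whenever $w_0(x)=0$ with $x>0$, the measure $\rho_0$ vanishes near $x$, and hence so does $w_0$. Thus $w_0\equiv0$. It follows that $U$ is even and $\mu$ is supported at the origin. ∎

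**Lemma 4 (comparison).** Let $U_1,U_2$ be profiles with $A_2\le A_1$ and $v_2\ge v_1$. If $(A_1,v_1)=(A_2,v_2)$, then $U_1=U_2$ and $j_1=j_2$. Otherwise $U_2<U_1$ away from the origin, and $j_2>j_1$.

*Proof.* For $s>0$ and $x\ge0$,

$$U_2(s+x)-U_2(s)\Lambda(x)=\int_{\mathbb R}\big[\Lambda(x-y)-\Lambda(x)\Lambda(y)\big]\,d\tau_2(s+y).$$

For $y<0$ the bracket is nonpositive, and $d\tau_2(s+y)\ge g_2(s+|y|)\,dy$. Hence

$$U_2(s+x)\le\Lambda(x)+\int_0^\infty K(x,y)\,G_2(U_2(s+y))\,dy .$$

On the other hand, $G_2\le G_1$ gives $U_1\ge\Lambda+\mathcal KG_2(U_1)$. Apply Lemma 2 with $f=U_2$ and $\bar f_s=U_1$, noting that $U_1(0)>U_2(s)$. Letting $s\to0$ yields $U_2\le U_1$.

For equal parameters we may exchange the indices. Otherwise $G_2<G_1$ on $(0,1)$, so $g_2<g_1$ away from $0$. Both strict inequalities then follow from (3.6). ∎

The next identity plays the role of the Weierstrass first integral for the discrete chain. Given a profile, define on $[0,1]$

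$$\nu=g\,dx+\tfrac j2\delta_0,\qquad N(x)=\nu[0,x],\qquad B=(\nu\otimes\nu)\{x+y<1\}=\int N(1-x)\,d\nu(x).$$

The function $N$ is nonnegative and strictly concave. By (3.6), $\int(1-x)\,d\nu=\frac12$.

**Lemma 5 (first integral).** Every profile satisfies

$$\frac{V(A)}{A^2v^2}+\frac{j^2}4=B,\qquad\frac14<B<\frac12.\tag{3.9}$$

*Proof.* By (3.4),

$$\int_{U(X)}^1G=\int_0^Xg(x)\big(\tau(x-1,x]-\tau(x,x+1]\big)dx .$$

On the right, the contributions of pairs of points in $(0,X)$ cancel by symmetry. Pairs straddling $X$ contribute at most $g(X-1)^2$ in absolute value, which tends to $0$ as $X\to\infty$. For $0<x<1$ we have $\tau(x-1,0]=N(1-x)+j/2$. Therefore

$$\frac{V(A)}{A^2v^2}=\int_0^1G=\int_0^1g(x)\Big(N(1-x)+\frac j2\Big)dx=B-\frac{j^2}4 .$$

Concavity gives $N(1-x)\ge(1-x)N(1)$. Since $N(1)>\frac12$, we obtain $B\ge N(1)/2>\frac14$.

For the upper bound, let $\nu_t$ be the uniform probability on $[0,t]$, with $\nu_0=\delta_0$. As $g$ is strictly decreasing, $\nu=\int_{[0,1]}\nu_t\,d\varpi(t)$ for a positive measure $\varpi$ that charges $[0,1)$. We have

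$$m_t:=\int(1-x)\,d\nu_t=1-\frac t2,\qquad B_{st}:=(\nu_s\otimes\nu_t)\{x+y<1\}=1-\frac{(s+t-1)_+^2}{2st},$$

with $B_{st}=1$ if $st=0$. Consequently

$$2m_sm_t-B_{st}=\begin{cases}1-s-t+st/2,&s+t\le1,\\(1-s)^2(1-t)^2/(2st),&s+t>1.\end{cases}$$

This is nonnegative, and positive for $s,t<1$. Integration against $\varpi\otimes\varpi$ gives $B<2(\frac12)^2=\frac12$. ∎

## 4. Existence and properties of solitary waves

We first show that profiles survive passage to a limit.

**Lemma 6.** Let $U_n$ be profiles with $(A_n,v_n,j_n)\to(A,v,j)$, where $A>0$ and $0<v<\infty$. Then a subsequence converges uniformly to a profile with parameters $(A,v,j')$. If $A<1$ or $j>0$, then $j'=j$.

*Proof.* Since $|U_n'|\le2$, a subsequence converges locally uniformly to some $U$. If $F(A)<\infty$, then $G_n\to G$ uniformly, and $U$ solves the equation in (3.5) with $j'=j$.

Suppose instead that $A=1$ and $F(1)=\infty$. Fatou's lemma gives $\int\Lambda G(U)\le1$, so $U<1$ away from $0$. There $g_n\to G(U)$ locally uniformly. Along a subsequence, the locally bounded measures $\tau_n$ therefore converge vaguely to $G(U)\,dz+j'\delta_0$ with $j'\ge0$, and the equation follows.

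Moreover, $\Lambda*g_n$ is maximal at $0$, so $U_n\le1-j_n+j_n\Lambda$. If $j>0$, this gives $g_n\le C\,F(1-\frac j2\min\{|z|,1\})$ for large $n$. This bound is locally integrable by (H2), so $j'=j$.

Finally, suppose that $U(\infty)>0$. Lemma 1(b) gives $U\equiv1$ and $G(1)=1$. Then $g_n\to1$ uniformly on $[0,1]$ and $j_n\to0$, so $B_n\to\frac12$. By (3.9), $\int_0^1G=\frac12$. This is impossible, because $G(1)=1$ and (H1) give $G(u)<u$ on $(0,1)$. So $U$ is a profile, and monotonicity makes the convergence uniform. ∎

**Theorem 1 (the locking transition).** Assume (H1) and (H2). There is no pulse with $v\le c_s$. For every $v>c_s$ there is exactly one pulse up to translation, $\Phi_v=A(v)U_v$. It is even, strictly decreasing in $|z|$, and continuous in $v$ in the supremum norm. There is a speed $v_*$ with

$$v_{lim}<v_*<\sqrt2\,v_{lim}\tag{4.1}$$

such that:

1. For $c_s<v<v_*$, the pulse is a classical solution with $\mu=0$. Its amplitude increases strictly from $0$ to $1$, and $2V(A)/A^2<v^2<4V(A)/A^2$.
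2. For $v=v_*$, we have $A=1$, $\mu=0$ and $\Phi_v\in C^1$.
3. For $v>v_*$, we have $A=1$ and $\Phi_v'(0^\pm)=\mp j(v)$, where $j(v)$ increases strictly from $0$ to $1$. Each spring undergoes exactly one impact. The impact is elastic and transmits the impulse $mu_{lock}\,v\,j(v)$.

*Proof. Step 1: profiles with $j>0$.* Fix $A\in(0,1]$ and $j\in(0,1)$. Let $\mathcal C$ be the set of even 2-Lipschitz functions, nonincreasing on $[0,\infty)$, with $\Lambda\le U\le1-j+j\Lambda$. It is convex, and compact under locally uniform convergence. Define

$$v[U]^2=\frac{\int\Lambda F(AU)}{A(1-j)},\qquad TU=j\Lambda+\Lambda*G_{A,v[U]}(U).$$

By (H2) and dominated convergence, $T$ is well defined and continuous.

We check that $T$ maps $\mathcal C$ into itself. By construction $TU(0)=1$. Convolution with $\Lambda$ preserves the class of even functions that are nonincreasing on $[0,\infty)$. So $TU$ belongs to this class and $TU\le1-j+j\Lambda$. The Lipschitz bound follows from (3.4). Finally, $TU=\Lambda+\mathcal KG_{A,v[U]}(U)\ge\Lambda$.

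The Schauder–Tychonoff theorem gives a fixed point. Since $j>0$, it is a profile by Lemma 1(b).

*Step 2: profiles with $j=0$.* Fix $A$ and let $j_n\downarrow0$. The speeds $v_n$ decrease by Lemma 4. They have a positive limit $v$, because (3.6) gives, for every profile,

$$Av^2(1-j)\ge\int\Lambda F(A\Lambda)>0.\tag{4.2}$$

Lemma 6 provides a profile with parameters $(A,v,j')$. Lemma 4 gives $j'\le j_n$ for all $n$, so $j'=0$.

*Step 3: the branch.* By Lemma 3, pulses correspond to the points of

$$\Gamma=\{(A,0):0<A\le1\}\cup\{(1,j):0<j<1\},$$

which we order by $A+j\in(0,2)$. Steps 1 and 2 provide a profile at each point. By Lemma 4, the profile and its speed are unique, and the speed increases strictly along $\Gamma$. Let $v_*$ be the speed at the corner $(1,0)$.

Away from the corner, the speed is continuous by Lemma 6 and uniqueness. At the corner it is right-continuous by Step 2. Its left limit $v\le v_*$ is, by Lemma 6, the speed of a profile with $A=1$ and $j'\ge0$. If $v<v_*$, Lemma 4 would give $j'<0$. So the speed is continuous on all of $\Gamma$.

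For $j=0$ we have $1=\int\Lambda g<G(1)$. Hence $c_s^2<v^2<F(A)/A$, and $v\to c_s$ as $A\to0$. By (4.2), $v\to\infty$ as $j\to1$. The speed is therefore a homeomorphism from $\Gamma$ onto $(c_s,\infty)$.

Continuity of $\Phi_v$ follows from Lemmas 4 and 6, and the regularity statements follow from (3.1) and (3.4). The speed bounds, including (4.1), are (3.9) with $j=0$. ∎

Smooth pulses thus persist strictly beyond $v_{lim}$. If impacts are excluded from the model, pulses exist exactly for $c_s<v\le v_*$.

We next examine the crest. On $(0,1)$ a profile satisfies

$$U''=-2G(U)+\eta,\qquad\eta(x)=g(1-x)+g(1+x).$$

Let $X(u)$ be the inverse of $U$ on $[0,\infty)$, and put $q(u)=|U'(X(u))|$. Multiplying by $U'$ and integrating gives, for $X(u)<1$,

$$q(u)^2=j^2+\int_u^1\big[4G(s)-2\eta(X(s))\big]ds.\tag{4.3}$$

**Theorem 2 (critical wave and impact waves).** Assume (H1) and (H2). For $v>v_*$, put $\varepsilon=1-v_*^2/v^2$. Then

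$$\varepsilon<j(v)<\sqrt{2\varepsilon},\qquad0\le\Phi_v-\Lambda\le\frac{v_*^2}{v^2}\,(\Phi_{v_*}-\Lambda)\le\frac{4E}{v^2}.\tag{4.4}$$

If (H4) also holds, then

$$1-\Phi_{v_*}(z)\sim\Big(\frac{9\beta}{2v_*^2}\Big)^{2/3}|z|^{4/3}\qquad(z\to0),\tag{4.5}$$

and there is $c>0$ such that $j(v)\ge c\sqrt\varepsilon$ for all $v>v_*$.

*Proof.* Stars denote quantities at the speed $v_*$, so that $G=(1-\varepsilon)G_*$. Put $w=U_*-U$ and

$$D=g_*-g=\varepsilon g_*+(1-\varepsilon)\big[G_*(U_*)-G_*(U)\big].$$

*Step 1: the bounds (4.4).* Lemma 4 gives $w>0$ and $D>\varepsilon g_*$ away from $0$. By (3.6),

$$w=\mathcal KD,\qquad j=2\int_0^1(1-x)D\,dx>\varepsilon,\qquad U-\Lambda=\mathcal Kg\le(1-\varepsilon)(U_*-\Lambda).$$

Let $\bar N=N+N_*$. Since $B$ is a quadratic form in $\nu$, we have

$$B-B_*=\frac j2\bar N(1)-\int_0^1\bar N(1-x)D\,dx .$$

Inserting (3.9) and the formula for $j$ yields

$$\frac{j^2}4+\int_0^1\big[\bar N(1-x)-(1-x)\bar N(1)\big]D\,dx=\frac{E}{v_*^2}\,\varepsilon<\frac\varepsilon2.\tag{4.6}$$

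By concavity, the bracket is at least $N_*(1-x)-(1-x)N_*(1)$, which is positive on $(0,1)$. Together with $v_*^2<4E$, this proves (4.4).

*Step 2: the crest.* The function $\eta_*$ is bounded near $0$. By (4.3) and (H4),

$$q_*(u)^2\sim8\beta v_*^{-2}(1-u)^{1/2}.$$

Integrating $X_*(u)=\int_u^1ds/q_*$ gives (4.5). It follows that $|U_*'(x)|$ is of order $x^{1/3}$ and $g_*(x)$ is of order $x^{-2/3}$ near $0$. By (3.4), $U_*'$ is Hölder continuous with exponent $1/3$.

*Step 3: dependence on $\varepsilon$.* For $v\ge2v_*$ we have $j>\varepsilon\ge\frac34$, so we may assume $v\le2v_*$. Constants $C$ below do not depend on $v$.

On $[\frac14,\frac32]$, the bounds $U_{2v_*}\le U\le U_*$ keep both profiles in a fixed compact subset of $(0,1)$. Hence, on that interval,

$$w/C\le D\le C(\varepsilon+w).\tag{4.7}$$

By (4.6) and (4.7), $\int_{1/4}^{3/4}w\le C\varepsilon$. Since $w=\mathcal KD$, and $\int_{1/4}^{3/4}K(x,y)\,dx\ge y/C$ for $0\le y\le\frac32$, we get $\int_0^{3/2}yD\,dy\le C\varepsilon$.

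Using (4.7) again gives $\int_{5/4}^{3/2}w\le C\varepsilon$, and in the same way $\int_{3/2}^{9/4}D\le C\varepsilon$. Then (3.7) and (4.7) yield

$$w\le C\varepsilon\ \text{ on }[0,\tfrac54],\qquad\eta_*-\eta\le C\varepsilon\ \text{ on }[0,\tfrac14].$$

By Step 2 and $F\in C^2$, on $(0,\frac14]$ we also have

$$|\eta_*'(x)|=|g_*'(1+x)-g_*'(1-x)|\le Cx^{1/3}\le C|U_*'(x)|.$$

For $u\ge U_*(\frac14)$ we have $X(u)\le X_*(u)\le\frac14$, and therefore

$$\eta_*(X_*(u))-\eta(X(u))\le C\,w(X(u))+C\varepsilon\le C\varepsilon .$$

*Step 4: the lower bound on $j$.* Subtracting the two instances of (4.3) gives

$$q^2-q_*^2\le j^2-\varepsilon\int_u^1(4G_*-C).$$

Since $G_*(1)=\infty$, we can fix $u_0\in[U_*(\frac14),1)$ such that $4G_*-C\ge1$ on $(u_0,1)$. By convexity of $t\mapsto t^{-1/2}$,

$$0\le X_*(u_0)-X(u_0)=\int_{u_0}^1\Big(\frac1{q_*}-\frac1q\Big)du\le\int_{u_0}^1\frac{j^2-\varepsilon(1-u)}{2q_*^3}\,du .$$

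The weight $q_*^{-3}$ is of order $(1-u)^{-3/4}$, so it is integrable. Hence $j^2\ge\varepsilon/C$. ∎

The critical pulse therefore has a horizontal tangent at its crest. True peakons occur exactly for $v>v_*$.

**Remark (optimality of (4.1)).** Neither constant can be improved under (H1) and (H2). For $F=\xi+\delta\xi^2$ we have $1<v_*^2<F(1)=1+\delta$, so $v_*/v_{lim}\to1$ as $\delta\to0$.

For $F=\xi^n$ we have $G_*(u)=(n+1)B_*u^n$. The normalization $\int_0^1(1-x)g_*\,dx=\frac12$ gives $g_*(\frac12)\le\frac43$. It also shows that the set $\{1-U_*\le1/n\}$ has length $O(1/n)$. On $(0,\frac12]$, Eq. (4.3) gives

$$U_*'^2\ge1-U_*^{n+1}-6(1-U_*),$$

which exceeds $\frac19$ when $\frac1n\le1-U_*\le\frac1{12}$. So, for fixed $x>0$, $U_*(x)$ stays away from $1$ and $g_*(x)\to0$ as $n\to\infty$. Hence $\nu_*\to\frac12\delta_0$ and $B_*\to\frac14$, that is, $v_*/v_{lim}\to\sqrt2$.

**Theorem 3 (progressive localization).** Assume (H1)–(H3). If $c_s<v_1<v_2$, then

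$$U_{v_2}(z)<U_{v_1}(z)\qquad\text{for all }z\ne0 .$$

In particular, the width of the pulse at any fixed fraction of its height is strictly decreasing in the speed.

*Proof.* For $v_1\ge v_*$ this is Lemma 4. By transitivity it suffices to treat $v_1<v_2\le v_*$. In that range $A_1<A_2$ and $j_1=j_2=0$.

*Step 1: total positivity.* Let $K_e(x,y)=\Lambda(x-y)+\Lambda(x+y)$. We claim that, for $0\le x_1<x_2$ and $0\le y_1<y_2$,

$$K_e(x_1,y_1)K_e(x_2,y_2)\ge K_e(x_1,y_2)K_e(x_2,y_1).\tag{4.8}$$

If the right side is nonzero, the whole rectangle lies in the band $|x-y|<1$. There $K_e=2(1-\max\{x,y\})$ for $x+y\le1$, and $K_e=1-|x-y|$ otherwise. As $x$ increases with $y$ fixed, $\partial_y\log K_e$ runs through some of the expressions

$$-\frac1{1-y},\qquad-\frac1{1-y+x},\qquad0,\qquad\frac1{1+y-x},$$

in this order. It is thus nondecreasing in $x$, which proves (4.8).

Now let $\rho$ be a signed measure that is nonnegative on an initial interval of $[0,\infty)$ and nonpositive on the rest. Put $\psi(x)=\int K_e(x,y)\,d\rho(y)$. Integrating (4.8) against $\rho^+\otimes\rho^-$ shows that

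$$\psi(x_1)<0<\psi(x_2)\ \text{ is impossible for }x_1<x_2.\tag{4.9}$$

*Step 2: monotone iteration.* Define even functions by $W_0=0$ and $W_{n+1}=\Lambda+\mathcal KG_2(W_n)$. Since $K\ge0$, they increase with $n$ and satisfy $W_n\le U_2$. Hence

$$W_{n+1}=\Lambda*G_2(W_n)+\gamma_n\Lambda,\qquad\gamma_n=1-\int\Lambda G_2(W_n)\ge0 .$$

By induction, each $W_n$ is nonincreasing on $[0,\infty)$. By monotone convergence the limit is a profile, so it equals $U_2$ by Lemma 4.

*Step 3: an invariant property.* Put $r_n=A_2W_n/\Phi_1$. We show by induction that $\max\{r_n,1\}$ is nonincreasing on $[0,\infty)$. This holds for $n=0$.

For $r>1$, the quotient $F(r\xi)/F(\xi)$ increases with $r$, and by (H3) it increases strictly with $\xi$. So $F(A_2W_n)/F(\Phi_1)$ is nonincreasing on the initial interval $\{r_n>1\}$, and it is at most $1$ elsewhere. For every $t\ge1$, statement (4.9) therefore applies to

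$$\rho=\big[F(A_2W_n)-tF(\Phi_1)\big]dy+\tfrac12A_2v_2^2\gamma_n\,\delta_0 .$$

For this measure, $\psi=\Phi_1\,(v_2^2r_{n+1}-tv_1^2)$. Thus $r_{n+1}$ crosses no level $\ge v_1^2/v_2^2$ upward. Since $v_1<v_2$, the induction is complete.

*Step 4: conclusion.* In the limit, $\max\{\Phi_2/\Phi_1,1\}$ is nonincreasing. As $\Phi_1$ is strictly decreasing, $F(\Phi_2)/F(\Phi_1)$ is strictly decreasing on the initial interval where it exceeds $1$.

The function $g_2-g_1$ has the sign of this quotient minus $A_2v_2^2/(A_1v_1^2)$, a constant larger than $1$. By (3.6), $\int_0^1\Lambda(g_2-g_1)=0$. So there is $y_0\in(0,1)$ such that $g_2-g_1$ is positive on $(0,y_0)$ and negative on $(y_0,\infty)$. For $x>0$,

$$U_2(x)-U_1(x)=\int_0^\infty\Big[K_e(x,y)-\frac{K_e(x,y_0)}{\Lambda(y_0)}\Lambda(y)\Big](g_2-g_1)(y)\,dy .$$

By (4.8) with $x_1=0$, the bracket is nonpositive for $y<y_0$ and nonnegative for $y>y_0$. It is positive for $\max\{1,x\}<y<x+1$. The integral is therefore negative. ∎

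By Sect. 2, Theorems 1–3 apply in full to the tensegrity-like chain (2.1), taken about its stable rest state. They also apply to chains of exact prisms with $L^2\ge5a^2$ and any prestrain $p\ge0$.

## 5. Concluding remarks

The compression pulses of a discrete tensegrity chain form a single branch that covers all supersonic speeds. The localization observed in [3, 4] holds strictly along the whole branch. The quasi-continuum limit speed always underestimates the true locking speed, by a factor smaller than $\sqrt2$. Beyond the locking speed, the pulses continue as peakons with elastic impacts and lie within $4E/v^2$ of the tent $\Lambda$.

The classification concerns nonnegative strain profiles, and it does not address dynamical stability. Lemma 3 shows that a steady pulse can contain only an elastic impact. A lock with restitution coefficient below one therefore admits no steady pulse faster than $v_*$. Whether faster disturbances in such a chain relax to the critical wave (4.5) remains open, as does the stability of the impact waves.

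## References

[1] R.E. Skelton, M.C. de Oliveira, *Tensegrity Systems*, Springer, 2009.

[2] I.J. Oppenheim, W.O. Williams, Geometric effects in an elastic tensegrity structure, J. Elasticity 59 (2000) 51–65.

[3] F. Fraternali, L. Senatore, C. Daraio, Solitary waves on tensegrity lattices, J. Mech. Phys. Solids 60 (2012) 1137–1144.

[4] A. Amendola, An analytic study on the properties of solitary waves traveling on tensegrity-like lattices, Int. J. Non-Linear Mech. (2023); arXiv:2412.18026.

[5] J. de Castro Motta, K. Garanger, J.J. Rimoli, Propagation of compression solitary waves on tensegrity-like lattices made of truncated octahedrons, Int. J. Non-Linear Mech. 162 (2024) 104716.

[6] J. de Castro Motta, R. Nazifi Charandabi, F. Fraternali, A Weierstrass approach to the analysis of rarefaction solitary waves in tensegrity mass-spring systems (2024), iris.unisa.it/handle/11386/4888331.

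[7] G. Friesecke, J.A.D. Wattis, Existence theorem for solitary waves on lattices, Commun. Math. Phys. 161 (1994) 391–418.

[8] D. Smets, M. Willem, Solitary waves with prescribed speed on infinite lattices, J. Funct. Anal. 149 (1997) 266–275.

[9] M. Herrmann, Unimodal wave trains and solitons in convex FPU chains, arXiv:0901.3736.

[10] G. Friesecke, R.L. Pego, Solitary waves on FPU lattices I, Nonlinearity 12 (1999) 1601–1627.

[11] G. Friesecke, K. Matthies, Atomic-scale localization of high-energy solitary waves on lattices, Physica D 171 (2002) 211–220.

[12] D. Treschev, Travelling waves in FPU lattices, Discrete Contin. Dyn. Syst. 11 (2004) 867–880.

[13] M. Herrmann, K. Matthies, Asymptotic formulas for solitary waves in the high-energy limit of FPU-type chains, arXiv:1502.03937; Uniqueness of solitary waves in the high-energy limit of FPU-type chains, arXiv:1611.03514.

[14] M. Herrmann, K. Matthies, Stability of high-energy solitary waves in Fermi–Pasta–Ulam–Tsingou chains, arXiv:1709.00948.

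[15] M. Herrmann, K. Matthies, J.-P. Meyer, Existence of traveling waves in infinite range FPUT lattices, arXiv:2601.23091.

[16] L. Truskinovsky, A. Vainchtein, Solitary waves in a nonintegrable Fermi–Pasta–Ulam chain, Phys. Rev. E 90 (2014) 042903.

[17] M. Herrmann, K. Matthies, A uniqueness result for a simple superlinear eigenvalue problem, arXiv:2004.00829.

[18] J.M. English, R.L. Pego, On the solitary wave pulse in a chain of beads, Proc. Amer. Math. Soc. 133 (2005) 1763–1768.

[19] H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991) 1–37.

[20] W. Chen, C. Li, B. Ou, Classification of solutions for an integral equation, Comm. Pure Appl. Math. 59 (2006) 330–343.

[21] S. Karlin, *Total Positivity*, Vol. I, Stanford University Press, 1968.
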